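\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\overline{t}_k}
\newcommand{\ut}{\underline{t}_l}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large A short existence proof for exterior Dirichlet problems\\[1mm]
of Hessian quotient equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\noindent{\small{\bf Abstract:}
We give a short proof of the theorem of Dai, Bao and Wang on viscosity solutions of Hessian quotient equations in exterior domains. The subsolution comes from a concave truncation of the usual boundary barrier, and the supersolution from its reflection in the asymptotic profile. As stated in the arXiv version, the theorem lacks a hypothesis on which its proof also relies. We supply this hypothesis and give counterexamples to the statement without it. We also show that the original conclusion holds exactly when the equation has a solution near infinity with the prescribed profile.}

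\medskip
\noindent{\small{\bf Keywords:} Hessian quotient equations; exterior Dirichlet problem; viscosity solutions; asymptotic behavior}

\noindent{\small{\bf 2020 MSC.} 35J60, 35D40, 35B40}

\section{Introduction}

This paper is about the exterior Dirichlet problem
\begin{align}
\frac{S_k(D^2u)}{S_l(D^2u)}&=g(x)\quad\text{in }\R^n\setminus\overline\Omega,\label{eq}\\
u&=\phi\quad\text{on }\partial\Omega.\label{bc}
\end{align}
Here $n\ge3$, $0\le l<k\le n$, $S_0=1$, and $S_j(M)=\sigma_j(\lambda(M))$ is the $j$th elementary symmetric function of the eigenvalues of $M$. The Poisson, $k$-Hessian and Monge--Amp\`ere equations are the cases with $l=0$.

Caffarelli and Li \cite{CL} solved the exterior problem for $\det D^2u=1$ with a quadratic polynomial prescribed at infinity. Bao, Li and Li \cite{BLL} treated $k$-Hessian equations by means of generalized symmetric functions, that is, functions of $x^TAx$. For quotients, Dai \cite{D} and Li and Li \cite{LL} considered $g\equiv1$, and Jiang, Li and Li \cite{JLL} considered $g=1+O(|x|^{-\beta})$. Dai, Bao and Wang \cite{DBW} allowed $g$ to be a perturbation of a generalized symmetric function. Their main theorem, \cite[Theorem 1.3]{DBW}, is our subject. Its proof solves two families of nonlinear ODEs, studies their asymptotics and their dependence on the initial value, and glues one of them to a boundary barrier. We refer throughout to the arXiv version, which we have not compared with the journal version.

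Recent work measures distance at infinity in the metric of the linearized operator, an idea of Bao and Jiang \cite{BJ}. With it, Liao and Bao \cite{LB} obtained classical solutions of \eqref{eq}, \eqref{bc} for smoother data, under an integral decay condition on $g-1$. Their barriers are built in three stages, as are those of Lei and Li \cite{LeiLi1} for mixed quotients. The shortest construction we know is that of \cite[Section 3]{LeiLi2}, for the special Lagrangian equation with constant phase. There a boundary barrier is matched, on two large ellipsoids, to a separate far-field subsolution.

We first fix the notion of solution. Let $\Gamma$ be the open convex cone of symmetric matrices with $S_1,\dots,S_k>0$, and put
\[
F=(S_k/S_l)^{\frac1{k-l}}\ \text{ in }\Gamma,\qquad F=0\ \text{ outside }\Gamma,\qquad f=g^{\frac1{k-l}}.
\]
We use the following classical facts \cite{CNS,T}. The function $F$ is continuous, nondecreasing and positively homogeneous of degree one. In $\Gamma$ it is smooth and concave, and $DF$ is positive definite.

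\begin{definition}
An upper semicontinuous function $u$ is a (viscosity) subsolution of \eqref{eq} if $F(D^2\varphi)\ge f$ at each local maximum of $u-\varphi$, for every $\varphi\in C^2$. A lower semicontinuous function $u$ is a supersolution if $F(D^2\varphi)\le f$ at each local minimum of $u-\varphi$. A solution is a function that is both.
\end{definition}

Let $A$ be positive definite, with eigenvalues $a=(a_1,\dots,a_n)$ and $S_k(A)=S_l(A)$. Set $r=\sqrt{x^TAx}$ and
\[
t_{j,i}=\frac{a_i\,\partial_i\sigma_j(a)}{\sigma_j(a)},\qquad
\ot=\max_i t_{k,i},\qquad \ut=\min_i t_{l,i},\qquad m=\frac{k-l}{\ot-\ut}.
\]
Since $\sum_i t_{j,i}=j$, we have $m\le n$, with equality exactly when $t_{k,i}=k/n$ and $t_{l,i}=l/n$ for all $i$. This happens if $A$ is a multiple of the identity or if $(k,l)=(n,0)$.

Let $g\in C^0(\R^n)$ and $g_0\in C^0[0,\infty)$ be positive, and suppose that for some $\beta>2$
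\begin{equation}\label{g}
g(x)=g_0(r)+O(r^{-\beta}),\qquad g_0(r)\to C_0>0\qquad\text{as }r\to\infty.
\end{equation}
As in \cite{DBW}, the asymptotic profile is $u_0(x)=\int_0^{r}\theta h_0(\theta)\,d\theta$, where $h_0\in C^0[0,\infty)\cap C^1(0,\infty)$ is a given positive solution of
\begin{equation}\label{ode}
h_0^{k-l}\,\frac{1+\ot z}{1+\ut z}=g_0,\qquad z:=\frac{rh_0'}{h_0}>-\frac1{\ot}.
\end{equation}
This is the differentiated form of the identity $r^mh_0^{m\ot}=\int_0^rg_0\,(\theta^mh_0^{m\ut})'\,d\theta$ in \cite[Theorem 1.3]{DBW}. Finally, put
\[
\gamma=\min\{\beta,m\},\qquad
\omega(r)=\begin{cases}r^{2-\gamma},&\beta\ne m,\\ r^{2-\gamma}\ln r,&\beta=m.\end{cases}
\]
A domain is called strictly convex if its boundary is $C^2$ with positive principal curvatures. We regard $k$, $l$, $\beta$ and $h_0$ as fixed.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded strictly convex domain and $\phi\in C^2(\partial\Omega)$. Let $A$, $g$ and $u_0$ be as above, with $m>2$. Assume that
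\begin{equation}\label{H}
m=n\qquad\text{or}\qquad rh_0'(r)=O\big(r^{-2}\omega(r)\big)\ \text{ as }r\to\infty.\tag{H}
\end{equation}
Then for every $b\in\R^n$ there is $\tilde c=\tilde c(n,b,A,\Omega,g,g_0,\|\phi\|_{C^2(\partial\Omega)})$ such that, for each $c>\tilde c$, problem \eqref{eq}, \eqref{bc} has a unique viscosity solution $u\in C^0(\R^n\setminus\Omega)$ with
\begin{equation}\label{asy}
u(x)=u_0(x)+b\cdot x+c+O(\omega(|x|))\qquad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

Condition \eqref{H} places no restriction on $g_0$ if $m=n$. It holds for every $A$ if $g_0=C_0+O(r^{-\beta})$; see Lemma \ref{profile}.

Theorem 1.3 of \cite{DBW} is Theorem \ref{main} without \eqref{H}. \emph{We do not prove it in that form, because in that form it is false.} The next theorem shows this and determines when the conclusion does hold.

\begin{theorem}\label{sharp}
Keep the assumptions of Theorem \ref{main} other than \eqref{H}, and let $m<n$.

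{\rm(i)} For every $\beta>2$ and $0<\alpha<\gamma$ there is $g_0=1+O(r^{-\alpha})$ such that, with $g=g_0(r)$, no solution of \eqref{eq} satisfies \eqref{asy} for any $b$ and $c$.

{\rm(ii)} For general $g$, the conclusion of Theorem \ref{main} holds if and only if \eqref{eq} has a viscosity solution $U=u_0+O(\omega)$ outside some ball.
\end{theorem}

\begin{remark}
One case of (i) can be checked by hand. Take $n=3$, $(k,l)=(1,0)$ and $A=\mathrm{diag}(\frac15,\frac25,\frac25)$, so that $m=\frac52$. Let $h_0=1-\frac1{2(1+r)}$ and define $g=g_0(r)$ by \eqref{ode}. If $\Delta u=g$, then $\Delta(u-u_0)=\frac{x_1^2}{50r(1+r)^2}$. So the spherical means of $u-u_0$ grow linearly, and \eqref{asy} fails.
\end{remark}

\begin{remark}
Condition \eqref{H} is implicit in the original proof. Lemmas 3.3(i) and 3.5(i) of \cite{DBW} assert that the two ODE solutions $h$ and $H$ used there satisfy $H^{k-l}\le g_0\le h^{k-l}$. Both are then claimed to be $h_0+O(r^{-2}\omega)$. Together these claims give $g_0-h_0^{k-l}=O(r^{-2}\omega)$, which by \eqref{ode} is the second alternative in \eqref{H}. So Theorem \ref{main} covers every case in which those barriers have the stated properties.
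\end{remark}

Our proof of Theorem \ref{main} rests on one formula. If $u_0+q_\xi$ is a lower barrier at $\xi\in\partial\Omega$, we put
\[
Z_\xi=s\,\chi(q_\xi/s),
\]
where $\chi$ is a fixed concave increasing function and $s\chi(\infty)=c$. For large $c$, the function $u_0+Z_\xi$ is a subsolution and $u_0+2c-Z_\xi$ is a supersolution in all of $\R^n$, and both are asymptotic to $u_0+c$. There is no nonlinear ODE to solve for the barriers and no far-field subsolution to match. The endpoint rate $\gamma=n$ takes one more explicit computation.

Several ingredients are borrowed. The affine corrections in $q_\xi$ come from \cite{CL}, and the metric from \cite{BJ}. The devices of adding a small paraboloid in this metric and of adding a convex function of linear growth both appear in \cite{LeiLi2}. Concavity is used to produce supersolutions in \cite{LB}, and the harmonic upper barrier is as in \cite{DBW}. To our knowledge the truncation, the reflection and the endpoint computation are new for this problem, as is Theorem \ref{sharp}.

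The paper is organized as follows. Section 2 constructs the barriers, and Section 3 deduces Theorem \ref{main}. Theorem \ref{sharp}, which is not needed for this, is proved in Section 4. The Appendix records the comparison principle and Perron's method, and rederives the radial theorems of \cite{DBW}.

\section{The profile, subsolutions and supersolutions}

After rotating, subtracting $b\cdot x$ from $u$ and dividing $u$ by $C_0^{1/(k-l)}$, we may assume that $A$ is diagonal, $b=0$ and $C_0=1$. Only the behavior of $u_0$ at infinity matters, so we modify it near the origin to have $u_0\in C^2(\R^n)$. Put
\[
f_0=F(D^2u_0),\qquad P=DF(A),\qquad \rho(x)=\sqrt{x^TP^{-1}x}.
\]

Let $w$ be a function of $r$ with $w'=rh$, where $h>0$, and let $z=rh'/h$. Then $D^2w=h\,(A+z\,r^{-2}Ax\otimes Ax)$. Since $S_j$ is affine in rank-one directions,
\begin{equation}\label{sym}
\frac{S_k(D^2w)}{S_l(D^2w)}=h^{k-l}\,\frac{1+\Lambda_kz}{1+\Lambda_lz},\qquad
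\Lambda_j(x)=\sum_i t_{j,i}\,\frac{a_ix_i^2}{r^2}.
\end{equation}
If $m=n$, then $\Lambda_k\equiv\ot=k/n$ and $\Lambda_l\equiv\ut=l/n$.

\begin{lemma}\label{profile}
{\rm(i)} As $r\to\infty$, we have $h_0\to1$ and $rh_0'\to0$, and hence $D^2u_0\to A$.

{\rm(ii)} If \eqref{H} holds, then $f-f_0=O(r^{-2}\omega)$.

{\rm(iii)} If $g_0=1+O(r^{-\beta})$, then \eqref{H} holds.
\end{lemma}

\begin{proof}
Regard $y=\ln h_0$ and $d=\frac{\ln g_0}{k-l}$ as functions of $\tau=\ln r$. Then $\dot y=z$, and \eqref{ode} reads
\[
\Theta(\dot y)=d-y,\qquad \Theta(z):=\frac1{k-l}\ln\frac{1+\ot z}{1+\ut z}=\frac zm+O(z^2).
\]
The function $\Theta$ is strictly increasing, and $d\to0$. So for each $\eta>0$ and all large $\tau$, wherever $|y|\ge\eta$ the derivative $\dot y$ has the sign of $-y$ and is bounded away from zero. Thus $y\to0$, and then $z\to0$. This proves (i).

By \eqref{sym} and \eqref{ode}, $f_0^{k-l}$ equals $g_0$ for large $r$ if $m=n$, and equals $g_0+O(|z|)$ in any case. With \eqref{g} this gives (ii).

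For (iii), write $\dot y=\mu\,(d-y)$, where $\mu=m+O(|z|)\to m>2$ and $d=O(e^{-\beta\tau})$. Variation of constants gives $y,z=O(e^{-\tau})$, so $\mu-m$ is integrable. Applied again, it gives
\[
|y|\le Ce^{-m\tau}\Big(1+\int_0^\tau e^{(m-\beta)\theta}\,d\theta\Big)=O(r^{-2}\omega).
\]
The same bound follows for $z=\mu\,(d-y)$.
\end{proof}

Both barriers will come from the single inequality
\begin{equation}\label{star}
F(D^2u_0+D^2Z)\ge f_0+|f-f_0|\qquad\text{in }\R^n.
\end{equation}

\begin{lemma}\label{reflect}
If $Z\in C^2(\R^n)$ satisfies \eqref{star}, then $u_0+Z$ is a subsolution and $u_0-Z$ is a supersolution.
\end{lemma}

\begin{proof}
The first claim is clear, and in particular $D^2(u_0+Z)\in\Gamma$. Where $D^2(u_0-Z)\notin\Gamma$, we have $F(D^2(u_0-Z))=0$. Elsewhere concavity gives
\[
F(D^2(u_0-Z))\le2f_0-F(D^2(u_0+Z))\le f_0-|f-f_0|\le f.\qedhere
\]
\end{proof}

\begin{lemma}\label{boundary}
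For every $\varepsilon>0$ there are $N>0$ and affine functions $\ell_\xi$, depending continuously on $\xi\in\partial\Omega$, such that
\[
q_\xi=\frac\varepsilon2\rho^2+N\sqrt{1+|x|^2}+\ell_\xi
\]
satisfies \eqref{star}, and $u_0+q_\xi\le\phi$ on $\partial\Omega$ with equality at $\xi$.
\end{lemma}

\begin{proof}
The left side of \eqref{star} is at least $F(D^2u_0+\varepsilon P^{-1})$, which tends to $F(A+\varepsilon P^{-1})>1$ at infinity. The right side tends to $1$. So \eqref{star} holds outside a ball independent of $N$. It holds in that ball for large $N$, because $D^2\sqrt{1+|x|^2}>0$.

Let $\psi\in C^2(\R^n)$ agree with $\phi-u_0-\frac\varepsilon2\rho^2-N\sqrt{1+|x|^2}$ on $\partial\Omega$, and let $\nu$ be the outer normal of $\Omega$. Strict convexity gives $\nu(\xi)\cdot(x-\xi)\le-|x-\xi|^2/C$ for $x,\xi\in\partial\Omega$. By Taylor's formula, for large $N'$,
\[
\ell_\xi(x):=\psi(\xi)+\big(D\psi(\xi)+N'\nu(\xi)\big)\cdot(x-\xi)\le\psi(x)\qquad\text{for }x,\xi\in\partial\Omega.\qedhere
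\]
\end{proof}

We now truncate $q_\xi$. Given $2<p<n$ and $\iota\in\{0,1\}$, let $E(t)=t^{-p/2}(1+\ln t)^\iota$ for $t\ge1$. This function is decreasing and integrable, and $E(st)\le E(s)E(t)$. Define $\chi\in C^2(\R)$ by
\[
\chi(t)=t\quad(t\le1),\qquad \frac{\chi''}{\chi'}=\min\{t-1,1\}\,\frac{E'}{E}\quad(t\ge1).
\]
For $t\ge1$ we then have
\begin{equation}\label{chi}
E\le\chi'\le\min\{1,CE\},\qquad \kappa(t):=-\frac{2t\chi''}{\chi'}\in[0,p].
\end{equation}
In particular $\chi(\infty)<\infty$.

\begin{lemma}\label{trunc}
Suppose that $f-f_0=O(r^{-p}(\ln r)^\iota)$. If $\varepsilon$ in Lemma \ref{boundary} is fixed small enough, then $Z_\xi=s\,\chi(q_\xi/s)$ satisfies \eqref{star} for all large $s$ and all $\xi\in\partial\Omega$.
\end{lemma}

\begin{proof}
On the compact set $\mathcal K=\{P^{-1}-\kappa\,v\otimes v:\ 0\le\kappa\le p,\ v^TPv=1\}$ we have $\tr(PM)=n-\kappa\ge n-p>0$. Since $DF$ is continuous at $A$, we can fix $\varepsilon>0$ such that
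\begin{equation}\label{lin}
F(B+\tau M)\ge F(B)+\varepsilon\tau\qquad\text{if }\ |B-A|\le\varepsilon,\ \ \mathrm{dist}(M,\mathcal K)\le\varepsilon,\ \ 0\le\tau\le\varepsilon.
\end{equation}

Where $q_\xi<s$ we have $Z_\xi=q_\xi$, and Lemma \ref{boundary} applies. Now let $t=q_\xi/s\ge1$. On this set $|x|\to\infty$ as $s\to\infty$, uniformly in $\xi$. Hence
\[
D^2Z_\xi=\chi'(t)\Big(D^2q_\xi-\kappa(t)\,\frac{Dq_\xi\otimes Dq_\xi}{2q_\xi}\Big)
=\varepsilon\chi'(t)\big(P^{-1}-\kappa(t)\,D\rho\otimes D\rho+o(1)\big).
\]
Since $D\rho^TPD\rho=1$ and $D^2u_0\to A$, \eqref{chi} and \eqref{lin} give, for large $s$,
\[
F(D^2u_0+D^2Z_\xi)\ge f_0+\varepsilon^2\chi'(t).
\]
On the other hand, $|f-f_0|\le CE(q_\xi)\le CE(s)E(t)\le CE(s)\chi'(t)$, with $C$ independent of $s$ and $\xi$. As $E(s)\to0$, \eqref{star} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Uniqueness follows from Lemma \ref{comp}. We prove existence and \eqref{asy}.

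\medskip
\noindent{\bf Case 1: $\gamma<n$.}
By Lemma \ref{profile}(ii), Lemma \ref{trunc} applies with $p=\gamma$, where $\iota=1$ if $\beta=m$ and $\iota=0$ otherwise. Let $c$ be so large that $s=c/\chi(\infty)$ is allowed in that lemma and exceeds $\max_{\partial\Omega}(\phi-u_0)$. This defines $\tilde c$, which depends on $\phi$ only through its $C^2$ norm. Then $Z_\xi=q_\xi$ on $\partial\Omega$, and by \eqref{chi}
\[
0\le c-Z_\xi=s\int_{q_\xi/s}^\infty\chi'(t)\,dt=O(\omega)\qquad\text{uniformly in }\xi.
\]
Fix $\xi_0\in\partial\Omega$ and set
\[
\underline u=u_0+\max_{\xi\in\partial\Omega}Z_\xi,\qquad w=u_0+2c-Z_{\xi_0}.
\]
By Lemma \ref{reflect}, $\underline u$ is a continuous subsolution and $w$ is a supersolution. Both are $u_0+c+O(\omega)$, and $\underline u=\phi\le w$ on $\partial\Omega$.

Take a ball $B\supset\overline\Omega$, and let $H$ be harmonic in $B\setminus\overline\Omega$ with $H=\phi$ on $\partial\Omega$ and $H=w+1$ on $\partial B$. It is a supersolution, since $D^2H\notin\Gamma$. Let $\overline u=\min\{H,w\}$ in $B\setminus\Omega$ and $\overline u=w$ outside $B$. This is a continuous supersolution equal to $\phi$ on $\partial\Omega$. Lemma \ref{perron} gives a solution $u$ with $\underline u\le u\le\overline u$, and $u$ satisfies \eqref{bc} and \eqref{asy}.

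\medskip
\noindent{\bf Case 2: $\gamma=n$, that is, $m=n\le\beta$.}
The same argument with $p=5/2$ and $\iota=0$ gives a solution $u=u_0+c+o(1)$ for all large $c$. It remains to improve the rate. For $r\ge R$ and $|t|\le T:=R^{n-1}$, put
\[
Y=\int_1^r\theta^{n-1-\beta}d\theta,\qquad
h_t=\big(h_0^{k+l}+t\,r^{-n}Y\big)^{\frac1{k+l}},\qquad
u_t=u_0-\int_r^\infty\theta\,(h_t-h_0)\,d\theta.
\]
Then $u_t'=rh_t$. Since $Y\le\ln r$, we have $h_t\to1$ and $z_t:=rh_t'/h_t\to0$ uniformly as $R\to\infty$. So $D^2u_t\in\Gamma$ for large $R$, and by \eqref{sym} its Hessian quotient is
\[
g_t=h_t^{k-l}\,\frac{n+kz_t}{n+lz_t}.
\]
Let $\zeta=\partial_t\ln h_t=r^{-n}Y/\big((k+l)h_t^{k+l}\big)$. Then $\partial_tz_t=r\zeta'=\zeta\,\big(rY'/Y-n-(k+l)z_t\big)$, and therefore
\[
\partial_t\ln g_t=\frac{(k-l)\,\zeta\,\big(kl\,z_t^2+n\,rY'/Y\big)}{(n+kz_t)(n+lz_t)}\ge\frac{r^{-\beta}}C,
\]
with $C$ independent of $R$. By \eqref{g}, $g_{-T}\le g\le g_T$ in $\{r\ge R\}$ for large $R$. Thus $u_T$ is a subsolution and $u_{-T}$ is a supersolution there.

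The differences $u_0-u_T$ and $u_{-T}-u_0$ are positive and comparable to $T\int_r^\infty\theta^{1-n}Y\,d\theta$. So they are $O(\omega)$ at infinity and at least $R/C$ on $\{r=R\}$. For large $R$, Lemma \ref{comp} now gives $u_T\le u-c\le u_{-T}$ in $\{r\ge R\}$, which proves \eqref{asy}. \hfill$\Box$

\begin{remark}
Case 1 uses only that $D^2u_0\to A$ and that $f-f_0$ decays. If $g=1+O(|x|^{-\beta})$, we may take $u_0=\frac12x^TAx$ and obtain the error $O(|x|^{2-p})$ for every $p\in(2,n)$ with $p\le\beta$, without assuming $m>2$. For smoother data, that assumption was removed in \cite{LB}.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

We keep the normalizations of Section 2. Lemmas \ref{profile}(i), \ref{reflect} and \ref{boundary} do not use \eqref{H}.

\begin{proof}[Proof of {\rm(i)}]
Let $h_0=1-\frac12(1+r)^{-\alpha}$ and define $g_0$ by \eqref{ode}. Then $z\ge0$ and $z\sim\frac\alpha2r^{-\alpha}$. So $g_0$ is continuous and positive, and $g_0=1+O(r^{-\alpha})$. With $g=g_0(r)$, formula \eqref{sym} gives
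\[
(k-l)\ln(f/f_0)=(\ot-\ut-\Lambda_k+\Lambda_l)\,z+O(z^2).
\]
The numbers $t_{k,i}-t_{l,i}$ have mean $(k-l)/n<\ot-\ut$, so the coefficient of $z$ is positive near some coordinate direction $e_i$. Hence there is $\eta\in(0,\frac12)$ such that $f-f_0\ge\eta R^{-\alpha}$ in $B_{\eta R}(Re_i)$ for all large $R$. Since $F$ is Lipschitz near $A$, for a small fixed $\delta>0$ the function
\[
\varphi=u_0+c+\delta R^{-\alpha}|x-Re_i|^2
\]
satisfies $F(D^2\varphi)<f$ in this ball.

Suppose that $u$ satisfies \eqref{asy}. As $\alpha<\gamma$, the difference $u-\varphi$ is $o(R^{2-\alpha})$ at the center of the ball and $(-\delta\eta^2+o(1))R^{2-\alpha}$ on its boundary. So it has an interior maximum for large $R$, and $u$ is not a subsolution.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
For necessity, take $U=u-c$. Conversely, let $U$ be given. It need not be $C^2$, so we perturb it by convex combinations.

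Fix $p\in(\gamma,n)$, and let $\lambda=\frac{p-\gamma}{\gamma-2}$ and $Q=\frac12x^TAx$. The function
\[
V_t=Q-\eta t^2\big((\rho/t)^{2-p}+\lambda\big)
\]
has Hessian $A+\eta(p-2)(\rho/t)^{-p}(P^{-1}-p\,D\rho\otimes D\rho)$. Fix $\eta>0$ small. By \eqref{lin}, and since $f\to1$, $V_t$ is a subsolution in the shell $\{t/2<\rho<2t\}$ for all large $t$. By concavity, so is
\[
W_t=(1-\tau)U+\tau V_t,\qquad \tau=\Big(\frac R{2t}\Big)^\gamma,
\]
if $R$ is large and $t\ge R/2$. For $\rho\ge R$, let $W=\max_{\rho/2\le t\le2\rho}W_t$. In terms of $\sigma=\rho/t$,
\[
W=U-\Big(\frac R2\Big)^{\gamma}\rho^{2-\gamma}\min_{1/2\le\sigma\le2}
\Big[\eta\big(\sigma^{\gamma-p}+\lambda\sigma^{\gamma-2}\big)+\sigma^\gamma\,\frac{U-Q}{\rho^2}\Big].
\]
The first term in the bracket has its only minimum at $\sigma=1$, and the second tends to $0$ at infinity. So for large $R$ the minimum is attained in $(\frac12,2)$. Thus at each point of $\{\rho>R\}$ some subsolution $W_t$ touches $W$ from below, and $W$ is a subsolution. Moreover, as $R\to\infty$,
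\[
W=U-(\eta'+o(1))R^\gamma\rho^{2-\gamma}\quad\text{uniformly in }\{\rho\ge R\},\qquad \eta'=2^{-\gamma}\eta(1+\lambda).
\]

Fix $\theta\in(2^{2-\gamma},1)$ and $0<\varepsilon<\frac12(\theta-2^{2-\gamma})\eta'$, and define $R$ by $c=\theta\eta'R^2$. By Lemma \ref{boundary}, $v=u_0+\max_\xi q_\xi$ is a subsolution equal to $\phi$ on $\partial\Omega$, and $v=U+\frac\varepsilon2\rho^2+O(\rho)$. For large $c$ it follows that $W+c<v$ on $\{\rho=R\}$ and $W+c>v$ on $\{\rho=2R\}$. Let $\underline u$ be $v$ for $\rho\le R$, $\max\{v,W+c\}$ for $R\le\rho\le2R$, and $W+c$ for $\rho\ge2R$. It is a subsolution.

Next fix large balls $B\Subset B'$ containing $\overline\Omega$. Let $H_0$ and $H_1$ be harmonic in $B'\setminus\overline\Omega$, with $(H_0,H_1)=(\phi,0)$ on $\partial\Omega$ and $(H_0,H_1)=(0,1)$ on $\partial B'$. By the strong maximum principle there is $K>1$ with $KH_1<1$ on $\partial B$. For large $c$, the function $H=H_0+KcH_1$ is below $U+c$ on $\partial B$ and above it on $\partial B'$. Let $\overline u$ be $H$ in $B\setminus\Omega$, $\min\{H,U+c\}$ in $B'\setminus B$, and $U+c$ outside $B'$. It is a supersolution.

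Both $\underline u$ and $\overline u$ are continuous, equal $\phi$ on $\partial\Omega$, and are $u_0+c+O(\omega)$. Lemmas \ref{comp} and \ref{perron} complete the proof.
\end{proof}

\section{Appendix}

The next two lemmas are standard; see \cite{JLL} for versions covering \eqref{eq}. We derive them from the general theory in \cite{CIL}. In both, $D$ is the complement of the closure of a bounded domain.

\begin{lemma}\label{comp}
Let $u$ be a subsolution and $v$ a supersolution in $D$, semicontinuous up to $\partial D$. If $u\le v$ on $\partial D$ and $\limsup_{|x|\to\infty}(u-v)\le0$, then $u\le v$ in $D$.
\end{lemma}

\begin{proof}
Otherwise there are a ball $B$ and a number $t>1$ such that the maximum of $tu-v$ over $\overline{D\cap B}$ is not attained on the boundary. Apply \cite[Lemma 3.1 and Theorem 3.2]{CIL} to $tu(x)-v(y)-j|x-y|^2$. Along a subsequence, this gives points $x_j,y_j\to\bar x\in D\cap B$ and matrices $X_j\le Y_j$ in the closed second-order superjet of $tu$ at $x_j$ and subjet of $v$ at $y_j$, respectively. Hence
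\[
tf(x_j)\le F(X_j)\le F(Y_j)\le f(y_j).
\]
In the limit $tf(\bar x)\le f(\bar x)$, which contradicts $f>0$.
\end{proof}

\begin{lemma}\label{perron}
Let $\underline u,\overline u\in C^0(\overline D)$ be a subsolution and a supersolution that agree on $\partial D$, with $\overline u-\underline u\to0$ at infinity. Then there is a solution $u\in C^0(\overline D)$ with $\underline u\le u\le\overline u$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp}, $\underline u\le\overline u$. Let $u$ be the supremum of all subsolutions between them. For any continuous degenerate elliptic equation, the upper semicontinuous envelope $u^*$ of this supremum is a subsolution and the lower one $u_*$ is a supersolution \cite[Lemmas 4.2 and 4.4]{CIL}. Both lie between $\underline u$ and $\overline u$, so Lemma \ref{comp} gives $u^*\le u_*$.
\end{proof}

The other two theorems of \cite{DBW} concern radial solutions with $g\equiv1$. For completeness we condense their proof, using the same first integral. Let $2\le k\le p\le n$, where now $n=2$ is allowed, and set
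\[
\Pi(h)=\tbinom nk h^k-\tbinom nl h^l,\quad
\hat a^{k-l}=\tbinom nl\big/\tbinom nk,\quad
h_-=\hat a\big(\tfrac lk\big)^{\frac1{k-l}},\quad
h_+=\hat a\big(\tfrac{p-l}{p-k}\big)^{\frac1{k-l}}\le\infty.
\]
The function $\Pi$ increases on $[h_-,\infty)$ and vanishes at $\hat a\in(h_-,h_+)$. Let $\Pi^{-1}$ be the inverse of this branch.

\begin{lemma}
The radial solutions of $S_k(D^2u)=S_l(D^2u)$ in $\{|x|>1\}$ with $S_1,\dots,S_p>0$ and with constant value $b$ on $\{|x|=1\}$ are exactly
\[
u=b+\int_1^{|x|}s\,\Pi^{-1}(\alpha s^{-n})\,ds,\qquad \alpha\in\R,\quad \Pi(h_-)\le\alpha\le\Pi(h_+).
\]
\end{lemma}

\begin{proof}
With $s=|x|$ and $u'=sh$, we have $S_j(D^2u)=\binom njh^{j-1}(h+\frac jnsh')$. The inequalities $S_1,S_2>0$ force $h>0$. So $S_1,\dots,S_p>0$ means that $h>0$ and $z=sh'/h>-n/p$. The equation reads $(h/\hat a)^{k-l}=\frac{n+lz}{n+kz}$, and under it $z>-n/p$ is equivalent to $h_-<h<h_+$. The equation also reads $(s^n\Pi(h))'=0$, that is, $\Pi(h)=\alpha s^{-n}$. Finally, $\alpha s^{-n}$ lies in $(\Pi(h_-),\Pi(h_+))$ for all $s>1$ exactly for the stated $\alpha$.
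\end{proof}

For $n\ge3$ these solutions equal $\frac{\hat a}2|x|^2+\mu(\alpha)+O(|x|^{2-n})$, where
\[
\mu(\alpha)=b-\frac{\hat a}2+\int_1^\infty s\,\big(\Pi^{-1}(\alpha s^{-n})-\hat a\big)\,ds
\]
is continuous, strictly increasing and tends to $\infty$ with $\alpha$. This is \cite[Theorem 1.1]{DBW}, whose thresholds are $\alpha_1=\Pi(h_-)$ and $\alpha_2=\Pi(h_+)$. For $n=k=2$ and $l=1$ the lemma gives $u'=s+\sqrt{s^2+\alpha}$ with $\alpha\ge-1$, and integration yields \cite[Theorem 1.2]{DBW}.

\begin{thebibliography}{99}
\small

\bibitem{BJ} Bao and Jiang, work on the exterior Dirichlet problem for Hessian equations with $k$-admissible asymptotic matrices (2026), cited here as described in \cite{LeiLi2,LB}.

\bibitem{BLL} J. Bao, H. Li and Y.Y. Li, On the exterior Dirichlet problem for Hessian equations, Trans. Amer. Math. Soc. 366 (2014), 6183--6200.

\bibitem{CL} L. Caffarelli and Y.Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, Comm. Pure Appl. Math. 56 (2003), 549--583.

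\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian, Acta Math. 155 (1985), 261--301.

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{D} L. Dai, The Dirichlet problem for Hessian quotient equations in exterior domains, J. Math. Anal. Appl. 380 (2011), 87--93.

\bibitem{DBW} L. Dai, J. Bao and B. Wang, The exterior Dirichlet problems of Hessian quotient equations, arXiv:2206.09069 (June 2022). Journal version: Solvability of Hessian quotient equations in exterior domains, Canad. J. Math., published online 2023.

\bibitem{JLL} T. Jiang, H. Li and X. Li, The Dirichlet problem for Hessian quotient equations on exterior domains, arXiv:2205.07200.

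\bibitem{LeiLi1} Y. Lei and Z. Li, Exterior Dirichlet problems for Hessian quotient equations of mixed type, arXiv:2608.10834.

\bibitem{LeiLi2} Y. Lei and Z. Li, The exterior Dirichlet problem for special Lagrangian equations, arXiv:2609.03397.

\bibitem{LL} D. Li and Z. Li, On the exterior Dirichlet problem for Hessian quotient equations, J. Differential Equations 264 (2018), 6633--6662.

\bibitem{LB} Y. Liao and J. Bao, Existence of classical solutions to the exterior Dirichlet problem for Hessian quotient equations, arXiv:2608.12744.

\bibitem{T} N.S. Trudinger, On the Dirichlet problem for Hessian equations, Acta Math. 175 (1995), 151--164.

\end{thebibliography}

\end{document}
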